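\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\G}{G}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Infinitely many solutions of the conformal Dirac-Einstein equations]{Infinitely many solutions of the conformal Dirac-Einstein equations on compact spin manifolds}
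\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} We prove that the conformal Dirac-Einstein equations have infinitely many smooth solutions on every compact spin manifold of dimension $n\geq3$ with positive Yamabe invariant. The manifold may have a boundary, on which we impose minimality and the chiral bag condition. The sign assumption is necessary, and no symmetry, genericity or Aubin-type inequality is assumed. The energies of the solutions follow a Weyl law whose constant is the Yamabe invariant. The rescaled metrics subconverge to Yamabe minimizers, and the spinors become equidistributed.

\section{Introduction and main results}

Adding the Dirac action of a spinor to the total scalar curvature gives the Einstein-Dirac functional, a model for a fermion coupled to gravity \cite{FSY,KF}. Its restriction to a conformal class is a counterpart of the Yamabe functional. It is critical for the Sobolev embeddings and it is also strongly indefinite. The first question about it is which conformal classes contain critical points, and how many.

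Let $(M,g)$ be a compact connected Riemannian spin manifold of dimension $n\ge3$, with smooth and possibly empty boundary. Let $D_g$ be the Dirac operator on the spinor bundle $\Sigma M$, and let $\langle\cdot,\cdot\rangle$ be the real part of the Hermitian metric. When $\partial M\neq\emptyset$ the bundle carries a chirality operator, and $\mathbb B^+$ is the projector defining the chiral bag condition (see Section \ref{sec:spinors}). We set
\[
L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g,\qquad B_g=\frac{\partial}{\partial\nu}+\frac{n-2}{2}h_g,
\]
where $R_g$ is the scalar curvature, $h_g$ the mean curvature of $\partial M$ and $\nu$ the outward normal. The associated quadratic form and the Yamabe invariant are
\[
\mathcal Q_g(u)=\int_M\Big(|\nabla u|^2+\frac{n-2}{4(n-1)}R_gu^2\Big)dv_g+\frac{n-2}{2}\int_{\partial M}h_gu^2\,d\sigma_g,
\]
\be\label{eq:yamabe}
Y=Y(M,\partial M,[g])=\inf\big\{\mathcal Q_g(u):\ u\in H^1(M),\ \|u\|_{L^{2n/(n-2)}}=1\big\}.
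\ee
The conformal Dirac-Einstein functional is
\[
E(u,\psi)=\frac12\Big(\mathcal Q_g(u)+\int_M\langle D_g\psi,\psi\rangle-u^{\frac2{n-2}}|\psi|^2\,dv_g\Big),
\]
and its Euler-Lagrange equations are
\be\label{eq:DE}
\left\{\begin{array}{lll}
L_gu=\dfrac1{n-2}\,u^{\frac{4-n}{n-2}}|\psi|^2,\quad & D_g\psi=u^{\frac2{n-2}}\psi\quad&\text{on }M,\\[8pt]
B_gu=0,&\mathbb B^+\psi=0&\text{on }\partial M.
\end{array}\right.
\ee
We call a solution \emph{non-trivial} if it is smooth, $u>0$ and $\psi\not\equiv0$. Such a solution amounts to a metric $\tilde g=u^{4/(n-2)}g$ with minimal boundary and a non-zero spinor $\tilde\psi$, satisfying the chiral bag condition, such that
\[
D_{\tilde g}\tilde\psi=\tilde\psi,\qquad R_{\tilde g}=\frac{4(n-1)}{(n-2)^2}|\tilde\psi|^2 .
\]

For closed three-manifolds, Maalaoui and Martino \cite{MV1} described the Palais-Smale sequences of $E$. They obtained one solution under a strict Aubin-type inequality, and infinitely many when the manifold has suitable symmetries. Borrelli, Maalaoui and Martino \cite{BMM} extended the bubbling analysis and the conditional existence result to three-manifolds with boundary. Their system has a parameter $b\geq0$ in the boundary condition; \eqref{eq:DE} is the case $b=0$, which is the one treated by their existence theorem. Ground state bubbles are classified in \cite{BM,BMM}. Perturbations of the system on the round sphere are studied in \cite{GMM,XXY}, and a flow is introduced in \cite{SX}. Recently Maalaoui and Martino \cite{MV2}, building on \cite{MMM}, proved that a ground state exists on every closed spin four-manifold with $Y>0$. In higher dimensions their theorem concerns a different, non-local, equation. We know of no general existence result for \eqref{eq:DE} when $n\ge5$, and of no result giving infinitely many solutions without symmetry in any dimension.

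Our main result settles both points.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a compact connected Riemannian spin manifold of dimension $n\ge3$, with or without boundary. If $Y(M,\partial M,[g])>0$, then \eqref{eq:DE} has infinitely many non-trivial solutions, and their energies are unbounded. If $Y(M,\partial M,[g])\le0$, it has no non-trivial solution.
\end{theorem}

Solutions with different energies cannot be related by a conformal diffeomorphism or by a symmetry of the spinor bundle. Thus the theorem gives infinitely many geometrically distinct solutions, also on the round sphere and hemisphere.

We can describe these solutions at high energy. Let $\omega_n$ be the volume of the unit ball of $\R^n$, let $\rk\Sigma M$ be the complex rank of $\Sigma M$, and put
\[
\kappa=\frac{\omega_n\rk\Sigma M}{2(2\pi)^n}.
\]

\begin{theorem}\label{thm:asymptotics}
Assume $Y>0$. There is a sequence $(u_k,\psi_k)$ of non-trivial solutions of \eqref{eq:DE} such that, with $g_k=u_k^{4/(n-2)}g$, the following holds as $k\to\infty$.
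\begin{itemize}
\item[i)] $\displaystyle E(u_k,\psi_k)=\Big(\frac Y2+o(1)\Big)\Big(\frac k\kappa\Big)^{\frac{n-2}n}$ and $\displaystyle\Vol(M,g_k)=(1+o(1))\frac k\kappa$.
\item[ii)] The operator $D_{g_k}$ has $(1+o(1))k$ eigenvalues in $(0,1]$.
\item[iii)] The sequence $u_k/\|u_k\|_{L^{2n/(n-2)}}$ is relatively compact in $H^1(M)$, and each of its limit points $u_\infty$ is a smooth positive minimizer of \eqref{eq:yamabe}.
\item[iv)] Along a subsequence with limit $u_\infty$, the measures $|\tilde\psi_k|^2dv_{g_k}=u_k^{2/(n-2)}|\psi_k|^2dv_g$, normalized to have mass one, converge weakly to the volume measure of $u_\infty^{4/(n-2)}g$.
\end{itemize}
\end{theorem}

In this sense the Yamabe problem is the high energy limit of the conformal Dirac-Einstein problem. The energy in i) is asymptotically the least one compatible with ii). To state this, let $\lambda_k^+(\tilde g)$ be the $k$-th positive eigenvalue of $D_{\tilde g}$, and define the conformal invariants
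\[
\tilde Y_k(M,\partial M,[g])=\inf_{0<u\in C^\infty(M)}\mathcal Q_g(u)\,\lambda_k^+\big(u^{\frac4{n-2}}g\big)^{n-2}.
\]
They are higher eigenvalue versions of the constant $\tilde Y$ of \cite{MV1,BMM}.

\begin{theorem}\label{thm:invariants}
If $Y>0$, then $\displaystyle\lim_{k\to\infty}(\kappa/k)^{\frac{n-2}n}\,\tilde Y_k(M,\partial M,[g])=Y$.
\end{theorem}

\begin{remark}
We do not claim that different values of $k$ always give different solutions. Item i) does show that, for every $\eps>0$ and all large $T$, the interval $[T,(1+\eps)T]$ contains the energy of a solution.
\end{remark}

The proof does not use the Palais-Smale condition, and it does not exclude bubbling. We construct solutions of a subcritical problem whose Morse index, relative to the negative spectrum of $D_g$ and including the nullity, is at least $2k$. We then bound this index by $(2\kappa+o(1))$ times the volume of the corresponding metric, however much that metric concentrates. Together with an upper bound for the energy, this forces the metric to be almost minimizing for \eqref{eq:yamabe}. Almost minimizers can lose only a small fraction of their energy in bubbles. Hence their weak limits are solutions of large energy.

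The comparison of the Morse index of min-max critical points with semiclassical eigenvalue bounds goes back to Bahri-Lions \cite{BL} and Tanaka \cite{Ta}; see also \cite{LS} for the index estimates. Here it is essential to have the sharp constant. Subcritical approximation was used by Devillanova and Solimini \cite{DS} to find infinitely many solutions of a critical problem, through a compactness theorem which we do not need. The spectral estimates rely on Cwikel's theorem \cite{Cw} and on the approximation and perturbation methods of Birman and Solomyak \cite{BS}.

\subsection{Outline of the paper}
Section \ref{sec:prop} fixes the notation and states the known results that we use. Section \ref{sec:reg} deals with regularity and weak limits. In Section \ref{sec:weyl} we establish a Weyl bound which is uniform in the conformal factor, and we deduce Theorem \ref{thm:invariants}. The Morse index is estimated in Section \ref{sec:index}, and the subcritical solutions are constructed in Section \ref{sec:subcritical}. Theorems \ref{thm:main} and \ref{thm:asymptotics} are proved in Section \ref{sec:existence}.

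\section{Preliminary properties and conformal covariance}\label{sec:prop}

Throughout the paper
\[
\theta=\frac2{n-2},\qquad 2^*=n\theta=\frac{2n}{n-2},\qquad p_*=\frac{2n}{n-1}.
\]
Integrals are over $M$ with respect to $dv_g$ unless otherwise indicated, and $\|\cdot\|_p$ is the $L^p$ norm. Positive constants $c,C$ depend only on $(M,g)$ and $\Sigma M$, unless we say otherwise. Eigenvalues of operators on spinors are counted with complex multiplicity.

\subsection{The conformal Laplacian}
Assume $Y>0$. Our statements are conformally invariant. Using the first eigenfunction of $(L_g,B_g)$ as a conformal factor, we may therefore suppose that $R_g>0$ and $h_g=0$, see \cite{Es}. We speak of the \emph{round case} if $(M,g)$ is conformally diffeomorphic to $\Sph^n$ or to $\Sph^n_+=\{x\in\Sph^n:x_{n+1}\ge0\}$, and in that case we take $g$ to be the round metric. We drop the subscript $g$ and write $\|u\|^2=\mathcal Q_g(u)$. This is a Hilbert norm on $H^1(M)$, with scalar product $(\cdot,\cdot)$.

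The Green's function of $(L,B)$ lies between $c$ and $C\dist(x,y)^{2-n}$. Therefore a smooth function with $Lu\ge0$ and $Bu=0$ satisfies
\be\label{eq:harnack}
\|u\|_p\le C_p\min_Mu,\qquad 1\le p<\frac n{n-2}.
\ee
If $w>0$ is smooth, $Lw=Ww$ and $Bw=0$, then an integration by parts gives
\be\label{eq:groundstate}
\|v\|^2-\int Wv^2=\int w^2|\nabla(v/w)|^2\ge0,\qquad v\in H^1(M).
\ee

\subsection{Chiral bag boundary conditions and Sobolev spaces of spinors}\label{sec:spinors}
The bundle $\Sigma M$ is associated with the spin structure through a fixed Hermitian Clifford module. If $\partial M=\emptyset$, the usual choice is an irreducible module. If $\partial M\ne\emptyset$, we require the module to carry a unitary involution $\G$ which anticommutes with Clifford multiplication by vectors. This is no restriction on $M$: one takes the irreducible module if $n$ is even, and the sum of the two irreducible modules if $n$ is odd. The induced parallel endomorphism $\G$ of $\Sigma M$ is the chirality operator, and $\mathbb B^+=\frac12(1+\nu\cdot\G)$.

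The condition $\mathbb B^+\phi=0$ is elliptic for $D$. On the space $H^1_+(\Sigma M)$ of $H^1$ spinors satisfying it, $D$ is self-adjoint with compact resolvent. Since $h=0$, the boundary term in the Schr\"odinger-Lichnerowicz formula vanishes on this space; see \cite{HMR} for these facts. With Kato's inequality we get
\be\label{eq:lich}
\|D\phi\|_2^2=\int|\nabla\phi|^2+\frac R4|\phi|^2\ \ge\ \big\|\,|\phi|\,\big\|^2,\qquad\phi\in H^1_+(\Sigma M).
\ee
In particular $D$ is invertible. The usual $L^p$ and Schauder estimates hold, and $D^{-1}:L^p\to W^{1,p}$ is bounded for $1<p<\infty$, see \cite{ADN,CJSZ}.

Let $\HH$ be the domain of $|D|^{1/2}$, with norm $\|\phi\|_\HH=\||D|^{1/2}\phi\|_2$. By interpolation $\HH$ embeds continuously in $H^{1/2}(\Sigma M)$. Hence it embeds in $L^{p_*}$, and compactly in $L^p$ for $p<p_*$.

\subsection{Conformal covariance}\label{sec:covariance}
Let $\tilde g=J^2g$. Under the canonical identification of the spinor bundles,
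\be\label{eq:covariance}
L_{\tilde g}\big(J^{-\frac{n-2}2}u\big)=J^{-\frac{n+2}2}L_gu,\qquad D_{\tilde g}\big(J^{-\frac{n-1}2}\psi\big)=J^{-\frac{n+1}2}D_g\psi,
\ee
and the boundary conditions in \eqref{eq:DE} are preserved.

In the round case we call $a\in\R^{n+1}$ \emph{admissible} if $|a|<1$ and, for the hemisphere, $a_{n+1}=0$. Then
\[
F_a(x)=J_a(x)(x-a)-a,\qquad J_a(x)=\frac{1-|a|^2}{|x-a|^2},
\]
defines a diffeomorphism of $M$, isotopic to the identity, with $F_a^*g=J_a^2g$. It lifts to $\Sigma M$, and the lift commutes with $\G$. We set
\[
u^{(a)}=J_a^{\frac{n-2}2}\,u\circ F_a,\qquad\psi^{(a)}=J_a^{\frac{n-1}2}F_a^*\psi.
\]
These transformations preserve $\|u\|$, $\|u\|_{2^*}$, $\|\psi\|_{p_*}$ and the boundary conditions. Outside the round case only $a=0$ is admissible, with $F_0=\mathrm{id}$ and $J_0=1$.

\subsection{Yamabe minimizers}
Put
\[
S=Y^{-\frac n{n-2}}=\sup_{\|u\|\le1}\int|u|^{2^*},\qquad\YY=\Big\{u\ge0:\ \|u\|=1,\ \int u^{2^*}=S\Big\}.
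\]
The elements of $\YY$ are smooth and positive, and they solve $Lu=S^{-1}u^{2^*-1}$, $Bu=0$, see \cite{LP,Ch}. Let $Y_*$ be the Yamabe invariant of $\Sph^n$ if $\partial M=\emptyset$, and that of $\Sph^n_+$ otherwise. We use the solution of the Yamabe problem for spin manifolds in the following form:
\be\label{eq:strict}
Y<Y_*\quad\text{except in the round case.}
\ee
For closed manifolds this is due to Aubin \cite{Au} and Schoen \cite{Sc}, see \cite{LP}. For manifolds with boundary it is due to Escobar \cite{Es} and Brendle-Chen \cite{BC}. The positive mass theorem to which \cite{BC} reduces the last case is proved for spin manifolds of every dimension in \cite{ABL}. The next statement is a standard consequence.

\begin{proposition}\label{prop:yamabe}
There is a non-empty set $\YY_0\subset\YY$, compact in $H^1(M)$, with the following property. For every $\eta>0$ there is $\eps>0$ such that, if $u\ge0$, $\|u\|=1$ and $\int u^{2^*}\ge S-\eps$, then $\|u^{(a)}-y\|\le\eta$ for some admissible $a$ and some $y\in\YY_0$.
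\end{proposition}

\begin{proof}
Consider a sequence with $u_j\ge0$, $\|u_j\|=1$ and $\int u_j^{2^*}\to S$.

Outside the round case, assume $u_j\rightharpoonup u$ and let $t=\|u\|^2$. The Brezis-Lieb lemma and the sharp Sobolev inequalities of Aubin and Cherrier \cite{LP,Ch} give
\[
Y^{-\frac n{n-2}}\le(t/Y)^{\frac n{n-2}}+((1-t)/Y_*)^{\frac n{n-2}}.
\]
By \eqref{eq:strict} we have $t=1$. So the convergence is strong, and we can take $\YY_0=\YY$.

In the round case we work on $\Sph^n$, after an even reflection if $M=\Sph^n_+$. By Hersch's degree argument \cite{He} there are admissible $a_j$ such that $(u_j^{(a_j)})^{2^*}dv$ has its centre of mass at the origin. These functions form a minimizing sequence for the Yamabe quotient of $\Sph^n$ which cannot concentrate at a point. By \cite{Li} it subconverges strongly to a minimizer with centre of mass at the origin, that is, to a constant. We let $\YY_0$ consist of the constant element of $\YY$.
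\end{proof}

\subsection{Counting eigenvalues}
Let $\sigma_j$ denote the $j$-th singular value of a compact operator. Cwikel's theorem \cite{Cw} implies that, for $0<\alpha<n/2$, multiplication by $f$ from $H^\alpha(\R^n)$ to $L^2(\R^n)$ satisfies $\sigma_j\le C\|f\|_{n/\alpha}\,j^{-\alpha/n}$. By means of an extension operator and a partition of unity, the same holds on $M$. With $\alpha=1$ we find that, for every $W\ge0$,
\be\label{eq:CLR}
\int Wv^2\le\|v\|^2\quad\text{on a subspace of $H^1(M)$ of codimension at most }C\int W^{n/2}.
\ee
With $\alpha=\frac12$, writing $D^{-1}=|D|^{-1/2}\sgn(D)|D|^{-1/2}$, we find that on $L^2(\Sigma M)$
\be\label{eq:cwikel}
\sigma_j(f_1D^{-1}f_2)\le C\|f_1\|_{2n}\|f_2\|_{2n}\,j^{-1/n}.
\ee

For $0\le V\in L^n(M)$ consider the compact self-adjoint operator
\[
T_V=V^{1/2}D^{-1}V^{1/2},
\]
and let $N(V)$ be the number of its eigenvalues in $[1,\infty)$. If $V$ is smooth and positive, the positive eigenvalues $\lambda_1(V)\le\lambda_2(V)\le\dots$ of $D\phi=\lambda V\phi$ are the reciprocals of those of $T_V$. Thus $N(\lambda V)=\#\{k:\lambda_k(V)\le\lambda\}$, and $\lambda_k(V)=\lambda_k^+(V^2g)$ by \eqref{eq:covariance}.

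Suppose $V,V'\geq0$ and $\|V\|_n,\|V'\|_n\le A$. Since $|V^{1/2}-V'^{1/2}|\le|V-V'|^{1/2}$, \eqref{eq:cwikel} yields $\sigma_j(T_V-T_{V'})\le C_A\|V-V'\|_n^{1/2}j^{-1/n}$. The min-max principle, with $1=\frac1{1+\eta}+\frac\eta{1+\eta}$, then gives
\be\label{eq:perturbation}
N(\lambda V)\le N\big((1+\eta)\lambda V'\big)+C_A\,\eta^{-n}\|V-V'\|_n^{n/2}\lambda^n,\qquad\lambda>0,\quad0<\eta<1.
\ee

\section{Regularity}\label{sec:reg}

Our solutions will be obtained as weak limits. When $n\ge5$ the scalar equation contains a negative power of $u$. This causes no difficulty, because \eqref{eq:harnack} will provide a positive lower bound for $u$.

\begin{proposition}\label{prop:reg}
Let $0<s\le\theta$ and let $\lambda,K\geq0$ be constants. Let $u\in H^1(M)$ have a positive lower bound, and let $\psi\in L^{p_*}(\Sigma M)$. Assume that
\[
\psi=\lambda D^{-1}(u^s\psi),\qquad(u,v)=K\int u^{s-1}|\psi|^2v\quad\text{for all }v\in C^\infty(M).
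\]
Then $u$ and $\psi$ are smooth, $Bu=0$ and $\mathbb B^+\psi=0$.
\end{proposition}

\begin{proof}
For $p_*\le q<\infty$, the H\"older and Sobolev inequalities give $\|D^{-1}(f\phi)\|_q\le C_q\|f\|_n\|\phi\|_q$. Suppose that $\psi\in L^p$ with $p\ge p_*$, and let $p\le q<\infty$ satisfy $\frac1q\ge\frac1p-\frac1n$. Write $\lambda u^s=V_1+V_2$, with $V_2$ bounded and $\|V_1\|_n$ so small that $D^{-1}V_1$ is a contraction of both $L^p$ and $L^q$. Since
\[
(1-D^{-1}V_1)\psi=D^{-1}(V_2\psi)\in L^q,
\]
the Neumann series shows that $\psi\in L^q$. By iteration $\psi\in L^q$ for all $q<\infty$.

Next, $u^{s-1}\le C_uu$, because $s\le2$ and $u$ is bounded below. So $u$ is a weak solution of $Lu=Wu$, $Bu=0$, with $W\in L^q$ for all $q<\infty$. It follows that $u\in W^{2,q}$, and then $\psi\in W^{1,q}$, for all $q<\infty$. As $u$ is positive, the Schauder estimates conclude the proof.
\end{proof}

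\begin{lemma}\label{lem:limits}
Let $s_j\to s$ in $(0,\theta]$, and let $K_j$ be functions converging to a constant $K$ in every $L^q$, $q<\infty$. Suppose that $u_j\rightharpoonup u$ in $H^1(M)$, that the $u_j$ have a common positive lower bound, and that $\psi_j$ is bounded in $L^{p_*}$ and converges to $\psi$ almost everywhere. Then, for some $r>1$,
\[
K_ju_j^{s_j}\psi_j\to Ku^s\psi\quad\text{and}\quad K_ju_j^{s_j-1}|\psi_j|^2\to Ku^{s-1}|\psi|^2\qquad\text{in }L^r.
\]
\end{lemma}

\begin{proof}
The spinors $u_j^{s_j}\psi_j$ are bounded in $L^{2n/(n+1)}$. The functions $u_j^{s_j-1}|\psi_j|^2$ are bounded in $L^{n/(n-1)}$ if $n\ge4$, and in $L^{6/5}$ if $n=3$. Along subsequences all the factors converge almost everywhere, so the claim follows from H\"older's inequality and Vitali's theorem.
\end{proof}

\section{A uniform Weyl law}\label{sec:weyl}

The conformal factors in the unit ball of $H^1(M)$ can concentrate at many points and at many scales. In this section we show that the upper bound in Weyl's law nevertheless holds uniformly among them.

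\begin{theorem}\label{thm:weyl}
For every $\eps>0$ there are $\delta>0$ and $\lambda_0>0$ with the following property. If $s\in[\theta/2,\theta]$, $u\ge0$, $\|u\|\le1$, $V\ge0$ and $\|V-u^s\|_n\le\delta$, then
\[
N(\lambda V)\le\kappa\lambda^n\Big(\int u^{ns}+\eps\Big)\qquad\text{for all }\lambda\ge\lambda_0 .
\]
\end{theorem}

Fix a smooth triangulation of $M$. Divide each $n$-simplex into the $n+1$ regions where one barycentric coordinate $t_i$ is the largest. The functions $t_j/t_i$, $j\neq i$, identify such a region with $[0,1]^n$. So $M$ is a finite union of smoothly embedded copies of $[0,1]^n$ with disjoint interiors. By a \emph{dyadic cube} we mean a dyadic subcube of one of them, and its side is measured in these coordinates. Two cubes are called disjoint if their interiors are.

We first approximate $u$ by a step function with a bounded number of steps.

\begin{lemma}\label{lem:steps}
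Given $\delta,\rho>0$ there is an integer $\ell$ with the following property. If $u\ge0$ and $\|u\|\le1$, there are at most $\ell$ disjoint dyadic cubes $Q_i$, of side at most $\rho$, and numbers $a_i\ge0$ such that $\|u-\sum_ia_i\mathbf 1_{Q_i}\|_{2^*}\le\delta$.
\end{lemma}

\begin{proof}
Divide $M$ into finitely many dyadic cubes of side at most $\rho$. It suffices to treat one of them, $Q^0$, in its coordinates and with Lebesgue measure. Constants may depend on $\rho$.

Fix $t>0$, and call a dyadic cube $Q\subset Q^0$ \emph{heavy} if $\int_Qu^{2^*}dx>t$. If $Q^0$ is not heavy, we approximate $u$ by zero. Otherwise, since there are finitely many heavy cubes, the maximal cubes $Q_i$ which are not heavy form a finite partition of $Q^0$. Let $r_i$ be the side of $Q_i$, and $a_i$ the mean of $u$ on $Q_i$. The norm of $u-a_i$ in $L^{2^*}(Q_i)$ is at most $2t^{1/2^*}$. By the scale invariant Sobolev-Poincar\'e inequality it is also at most $C\|\nabla u\|_{L^2(Q_i)}$. Hence
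\be\label{eq:step1}
\sum_i\int_{Q_i}|u-a_i|^{2^*}dx\le Ct^{\frac{2^*-2}{2^*}}\sum_i\int_{Q_i}|\nabla u|^2dx\le Ct^{2/n}.
\ee

The number of the $Q_i$ is not bounded in terms of $t$, and we have to discard some of them. The minimal heavy cubes are disjoint, so the set $P$ of their centres has at most $C/t$ elements. The parent of $Q_i$ is heavy, so it contains some $p\in P$, and $|x-p|\le2\sqrt n\,r_i$ on $Q_i$. Put $m_i=a_i^2r_i^{n-2}$. Hardy's inequality, applied to an $H^1$ extension of $u|_{Q^0}$ to $\R^n$, gives
\[
\sum_im_i\le\sum_ir_i^{-2}\int_{Q_i}u^2dx\le4n\sum_{p\in P}\int_{Q^0}\frac{u^2}{|x-p|^2}\,dx\le\frac Ct.
\]
Order the cubes so that $m_i$ is non-increasing. Then $m_i\le C/(ti)$, and
\be\label{eq:step2}
\sum_{i>\ell}a_i^{2^*}r_i^n=\sum_{i>\ell}m_i^{\frac n{n-2}}\le Ct^{-\frac n{n-2}}\ell^{-\frac2{n-2}}.
\ee
We keep the first $\ell$ cubes. In view of \eqref{eq:step1} and \eqref{eq:step2}, it remains to choose $t$ small and then $\ell$ large.
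\end{proof}

\begin{lemma}\label{lem:tori}
Given $A>0$ and $\eta\in(0,\frac12)$ there is $\rho>0$, and given in addition $\beta,\gamma\in(0,1)$ there is $\lambda_0>0$, with the following property. Let $Q_i$ be finitely many disjoint dyadic cubes of sides $r_i\le\rho$, and let $Q_i'$ be the concentric cubes of sides $(1-\beta)r_i$. Let $b_i\ge\gamma/r_i$, and set
\[
\tilde V=\sum_ib_i\mathbf 1_{Q_i},\qquad V=\sum_ib_i\mathbf 1_{Q'_i}.
\]
If $\|\tilde V\|_n\le A$ and $\lambda\ge\lambda_0$, then $N(\lambda V)\le\kappa\lambda^n\big(\int\tilde V^n+C_A\eta\big)$.
\end{lemma}

\begin{proof}
Over each copy of $[0,1]^n$ we trivialize $\Sigma M$ by a unitary frame multiplied by $(\det g)^{-1/4}$. The $L^2$ product then becomes the Euclidean one, and $D$ becomes a first order system with smooth coefficients. Let $D_i$ be its principal part, with the coefficients frozen at the centre $x_i$ of $Q_i$. For $\zeta\in H^1_0(Q_i)$, Poincar\'e's inequality and ellipticity give $\|(D-D_i)\zeta\|_2\le C\rho\|\partial\zeta\|_2\le C\rho\|D_i\zeta\|_2$. So, if $\rho$ is small,
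\be\label{eq:freeze}
\|(D-D_i)\zeta\|_2\le C\rho\|D\zeta\|_2,\qquad\zeta\in H_0^1(Q_i).
\ee

Consider the span of the eigenvectors of $\lambda T_V$ with eigenvalue at least $1$. Its elements $f$ vanish outside $\bigcup Q_i'$. Put $\phi=\lambda D^{-1}(V^{1/2}f)$. By \eqref{eq:cwikel}, applied to $\tilde V^{1/2}D^{-1}V^{1/2}$, this span has a subspace $Z$ with
\be\label{eq:dimZ}
\dim Z\ge N(\lambda V)-\eta\lambda^n
\ee
such that, for a constant $\Gamma=\Gamma(A,\eta)\ge1$,
\be\label{eq:onZ}
\int\langle f,V^{1/2}\phi\rangle\ge\|f\|_2^2,\qquad\|\tilde V^{1/2}\phi\|_2\le\Gamma\|f\|_2\qquad\text{for all }f\in Z.
\ee

Choose cut-off functions $0\le\chi_i\le1$, supported in the interior of $Q_i$ and equal to $1$ on $Q_i'$, with $|\nabla\chi_i|\le C/(\beta r_i)\le Cb_i/(\beta\gamma)$. For $f\in Z$ let $f_i=\mathbf 1_{Q_i}f$ and $\phi_i=\chi_i\phi$. Then
\[
D\phi_i=\lambda b_i^{1/2}f_i+\nabla\chi_i\cdot\phi.
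\]
Define $e_i$, supported in $Q_i$, by $D_i\phi_i=\lambda b_i^{1/2}(f_i+e_i)$, and let $e=\sum e_i$. By \eqref{eq:freeze} and \eqref{eq:onZ},
\[
\|e\|_2\le C\Big(\rho+\frac\Gamma{\beta\gamma\lambda}\Big)\|f\|_2\le\frac\eta{3\Gamma}\|f\|_2,
\]
provided $\rho$ is small in terms of $A,\eta$, and $\lambda$ is large in terms of $A,\eta,\beta,\gamma$. Using \eqref{eq:onZ} again, we obtain
\begin{align*}
\sum_i\int\langle D_i\phi_i,\phi_i\rangle&=\lambda\sum_i\int\langle f_i+e_i,b_i^{1/2}\phi_i\rangle\ge\lambda\Big(1-\frac\eta3\Big)\|f\|_2^2,\\
\sum_i\frac1{\lambda b_i}\|D_i\phi_i\|_2^2&=\lambda\|f+e\|_2^2\le\lambda\Big(1+\frac\eta3\Big)^2\|f\|_2^2.
\end{align*}
Set $t_i=\lambda b_i/(1-\eta)$. Since $(1-\eta)(1+\eta/3)^2<1-\eta/3$, it follows that
\be\label{eq:positive}
\sum_i\Big(\int\langle D_i\phi_i,\phi_i\rangle-\frac1{t_i}\|D_i\phi_i\|_2^2\Big)>0\qquad\text{for all }f\in Z\setminus\{0\}.
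\ee

We now regard $\phi_i$ as a function on the torus obtained by identifying the opposite faces of $Q_i$. On this torus $D_i$ is self-adjoint. Each non-zero $\xi\in(2\pi/r_i)\mathbb Z^n$ contributes the eigenvalues $\pm|\xi|_{g(x_i)}$, both with multiplicity $\frac12\rk\Sigma M$. By \eqref{eq:positive}, $\dim Z$ is at most the sum over $i$ of the number of eigenvalues of $D_i$ in $(0,t_i)$.

The metrics $g(x_i)$ lie in a compact set, and $t_ir_i\ge\gamma\lambda$. Counting lattice points in ellipsoids, we see that the $i$-th number is at most $(1+\eta)\kappa t_i^n\Vol_g(Q_i)$, if $\rho$ is small in terms of $\eta$ and $\lambda$ is large in terms of $\eta,\gamma$. Thus
\[
\dim Z\le(1+\eta)(1-\eta)^{-n}\kappa\lambda^n\int\tilde V^n,
\]
and \eqref{eq:dimZ} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Choose $A$ such that $\|u^s\|_n\le A-1$ for all $u$ and $s$ as in the statement. Let $\eta,\delta\in(0,\frac12)$, and let $\rho$ be given by Lemma \ref{lem:tori}.

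For $x,y\ge0$ we have $|x^s-y^s|\le|x-y|^s$ if $s\le1$, and $|x^s-y^s|\le2(x+y)^{s-1}|x-y|$ if $1\le s\le2$. So $v\mapsto v^s$ is uniformly continuous from bounded sets of non-negative functions in $L^{2^*}$ to $L^n$, uniformly in $s\in[\theta/2,\theta]$. By Lemma \ref{lem:steps}, $u^s$ is within $\delta$ in $L^n$ of a function $\sum b_i\mathbf 1_{Q_i}$, with at most $\ell=\ell(\delta,\rho)$ disjoint cubes of sides $r_i\le\rho$.

Delete the cubes with $b_ir_i<\gamma$, and call the resulting function $\tilde V$. This changes the function by at most $C\ell^{1/n}\gamma$ in $L^n$. Then shrink the remaining cubes by the factor $1-\beta$, and call the result $V_1$. This changes it by at most $C\beta^{1/n}$. We can thus fix $\beta$ and $\gamma$, independently of $u$ and $s$, so that
\[
\|\tilde V-u^s\|_n\le2\delta,\qquad\|V-V_1\|_n\le4\delta.
\]
By \eqref{eq:perturbation} and Lemma \ref{lem:tori}, for $\lambda\ge\lambda_0(\eta,\delta)$,
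\[
N(\lambda V)\le N((1+\eta)\lambda V_1)+C\eta^{-n}\delta^{n/2}\lambda^n\le\kappa\lambda^n\Big(\int u^{ns}+C\eta+C\delta+C\eta^{-n}\delta^{n/2}\Big).
\]
We choose first $\eta$ and then $\delta$ small.
\end{proof}

We also need the classical Weyl law for the positive eigenvalues of a fixed metric. Since it follows quickly from the above, we include the proof.

\begin{corollary}\label{cor:weyl}
If $V$ is smooth and positive, then $\lambda^{-n}N(\lambda V)\to\kappa\int V^n$ as $\lambda\to\infty$. Equivalently, $k^{-1}\kappa\lambda_k(V)^n\int V^n\to1$ as $k\to\infty$.
\end{corollary}

\begin{proof}
A multiple of $V$ has the form $u^\theta$ with $\|u\|=1$, so Theorem \ref{thm:weyl} gives the upper bound. Changing the signs of the Clifford multiplication and of $\G$, we get the same bound for the number of eigenvalues of $D_{V^2g}$ in $[-\lambda,0)$. The number of eigenvalues in $[-\lambda,\lambda]$ is at least the number of Dirichlet eigenvalues of the Laplace-type operator $D_{V^2g}^2$ in $[0,\lambda^2]$, which is $(2\kappa\int V^n+o(1))\lambda^n$. This gives the lower bound.
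\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariants}]
By scale invariance, $\tilde Y_k$ is the infimum of $\lambda_k(u^\theta)^{n-2}$ over smooth $u>0$ with $\|u\|=1$. For such $u$, Theorem \ref{thm:weyl} gives
\[
k\le\kappa\max\{\lambda_k(u^\theta),\lambda_0\}^n(S+\eps).
\]
Hence $\lambda_k(u^\theta)^n\ge k/(\kappa(S+\eps))$ for large $k$, uniformly in $u$. On the other hand, for a fixed $u\in\YY$ Corollary \ref{cor:weyl} gives $\lambda_k(u^\theta)^n=(1+o(1))k/(\kappa S)$. Since $S^{-(n-2)/n}=Y$, the claim follows.
\end{proof}

\section{Morse index estimates}\label{sec:index}

In this section $s\in[\theta/2,\theta)$, so that $s<2$. The constants $c$, $C$ and $C_\eps$ are independent of $s$ and of the parameter $m$ below.

\subsection{Finite dimensional reduction}
Let $X_m$ be the sum of the eigenspaces of $D$ with eigenvalue in $[-m,m]$. Let $P_m$ be the orthogonal projector onto $X_m$, and $d_m$ the number of negative eigenvalues of $D$ on $X_m$. If $V$ lies between two positive constants, the eigenvalue problem
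\be\label{eq:galerkinlinear}
D\phi=\mu P_m(V\phi),\qquad\phi\in X_m,
\ee
diagonalizes the form $\int\langle D\phi,\phi\rangle$ with respect to $\int V|\phi|^2$. It has exactly $d_m$ negative eigenvalues, and zero is not an eigenvalue. The map $\phi\mapsto V^{1/2}\phi$ identifies its $\mu$-eigenspace with the $\mu^{-1}$-eigenspace of $T_{V,m}=V^{1/2}P_mD^{-1}V^{1/2}$. For $p>n$, the compactness of the embedding $\HH\subset L^{2p/(p-1)}$ gives
\be\label{eq:truncation}
\|T_V-T_{V,m}\|_{op}\le\big\|V^{1/2}|D|^{-1/2}(1-P_m)\big\|_{op}^2\le o(1)\|V\|_p\qquad\text{as }m\to\infty,
\ee
where $o(1)$ depends on $p$ but not on $V$.

We eliminate the scalar unknown by setting
\[
\Phi(\psi)=\sup_{\|v\|\le1}\int|v|^s|\psi|^2.
\]
The function $\Phi$ is convex, and $\Phi(z\psi)=|z|^2\Phi(\psi)$ for $z\in\C$. The maximizer solves a sublinear equation of the kind studied in \cite{BO}.

\begin{lemma}\label{lem:reduction}
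For $\psi\in X_m\setminus\{0\}$ the supremum is attained at a unique non-negative function $u=u_\psi$. It is smooth and positive, $\|u\|=1$, and
\be\label{eq:upsi}
\Phi(\psi)Lu=u^{s-1}|\psi|^2,\qquad Bu=0.
\ee
The maps $\Phi$ and $\psi\mapsto u_\psi\in C^2(M)$ are smooth on $X_m\setminus\{0\}$, and
\be\label{eq:dPhi}
d\Phi(\psi)[\phi]=2\int u^s\langle\psi,\phi\rangle.
\ee
\end{lemma}

\begin{proof}
Let $w_0>0$ solve $Lw_0=|\psi|^2$, $Bw_0=0$. Since $s<2$, the function $tw_0$ is a subsolution of
\be\label{eq:sublinear}
Lw=w^{s-1}|\psi|^2,\qquad Bw=0
\ee
for small $t>0$, and a supersolution for large $t$. Hence \eqref{eq:sublinear} has a smooth positive solution.

Let $w$ be any such solution and let $W=w^{s-2}|\psi|^2$. By H\"older's inequality and \eqref{eq:groundstate},
\[
\int|v|^s|\psi|^2=\int W|v|^sw^{2-s}\le\Big(\int Wv^2\Big)^{\frac s2}\Big(\int Ww^2\Big)^{1-\frac s2}\le\|v\|^s\|w\|^{2-s},
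\]
with equality throughout exactly when $v\in\R w$. Thus $\Phi(\psi)=\|w\|^{2-s}$ and $u_\psi=w/\|w\|$. This proves \eqref{eq:upsi} and shows that $w$ is unique.

The linearization of \eqref{eq:sublinear} is $L-(s-1)W$, which is positive definite by \eqref{eq:groundstate}. By the implicit function theorem in H\"older spaces, $w$ depends smoothly on $\psi$. Finally, let $\dot u$ be the derivative of $u_\psi$ in the direction $\phi$. Since $\|u_\psi\|=1$, we have $\int u^{s-1}\dot u|\psi|^2=\Phi(\psi)(u,\dot u)=0$. Differentiating $\Phi(\psi)=\int u_\psi^s|\psi|^2$ gives \eqref{eq:dPhi}.
\end{proof}

The quotient
\[
\RR(\psi)=\frac{\int\langle D\psi,\psi\rangle}{\Phi(\psi)}
\]
therefore defines a smooth function on the complex projective space $\mathbb P(X_m)$. For the rest of this section $\psi\in X_m$ is a critical point of $\RR$, normalized by $\Phi(\psi)=1$, and we write
\[
\lambda=\RR(\psi),\qquad u=u_\psi,\qquad V=u^s,\qquad W=u^{s-2}|\psi|^2.
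\]
Then
\be\label{eq:galerkin}
Lu=Wu,\qquad D\psi=\lambda P_m(V\psi),\qquad\|u\|^2=\int V|\psi|^2=1.
\ee
The Hessian of $\RR$ at $\psi$, as a function on $X_m\setminus\{0\}$, is twice the real quadratic form
\be\label{eq:hessian}
q(\phi)=\int\langle D\phi,\phi\rangle-\frac\lambda2\,d^2\Phi(\psi)[\phi,\phi].
\ee

\begin{lemma}\label{lem:apriori}
If $\lambda>0$, then $\|\psi\|_\HH\le C\lambda$. If moreover $n=3$, then $\int W^{3/2}\le C\lambda^{5/2}$.
\end{lemma}

\begin{proof}
Let $\alpha=\|V\|_n\le C$, so that $\int V|\phi|^2\le C\alpha\|\phi\|_\HH^2$ for all $\phi\in\HH$. Testing the second equation in \eqref{eq:galerkin} with $\sgn(D)\psi$, we find
\be\label{eq:psibound}
\|\psi\|_\HH\le C\lambda\alpha^{1/2}.
\ee
This proves the first claim. Since $1=\int V|\psi|^2\le C\alpha\|\psi\|^2_\HH$, it also gives $\alpha\ge c/\lambda$.

Let $n=3$ and $\tau=2-s\in(0,1]$. By \eqref{eq:groundstate} and \eqref{eq:lich} we have $W\le D^2$ as quadratic forms on spinors. The square root is operator monotone, so $W^{1/2}\le|D|$. As $|\psi|^2=u^\tau W$, \eqref{eq:psibound} yields
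\be\label{eq:W32}
(\min u)^\tau\int W^{3/2}\le\int W^{1/2}|\psi|^2\le\|\psi\|_\HH^2\le C\lambda^2\alpha.
\ee
On the other hand, by H\"older's inequality and \eqref{eq:harnack} with $p=12/5$,
\[
\alpha^3=\int u^{6-3\tau}\le\Big(\int u^{12/5}\Big)^{\frac{5\tau}6}\Big(\int u^6\Big)^{1-\frac{5\tau}6}\le C(\min u)^{2\tau}.
\]
Inserting this in \eqref{eq:W32}, we get $\int W^{3/2}\le C\lambda^2\alpha^{-1/2}\le C\lambda^{5/2}$.
\end{proof}

\subsection{The second variation}
The next lemma shows that the dependence of $u_\psi$ on $\psi$ has little effect on the index of $q$.

\begin{lemma}\label{lem:hessian}
Let $\lambda>0$ and $\delta\in(0,1)$. There are a real subspace $Z\subset X_m$, of real codimension at most $C(\delta^{-n}+\lambda^{5/2})$, and a function $V'$, with $V\le V'\le33V$ and $\|V'-V\|_n\le C\delta^{1/n}$, such that
\[
\frac12d^2\Phi(\psi)[\phi,\phi]\le\int V'|\phi|^2\qquad\text{for all }\phi\in Z.
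\]
\end{lemma}

\begin{proof}
Let $\dot u$ be the derivative of $u_\psi$ in the direction $\phi$, and let $\Xi=\int u^{s-1}\dot u\langle\psi,\phi\rangle$. We differentiate \eqref{eq:dPhi}. We also differentiate \eqref{eq:upsi} and test with $\dot u$, recalling that $(u,\dot u)=0$. This gives
\be\label{eq:secondvar}
\frac12d^2\Phi(\psi)[\phi,\phi]=\int V|\phi|^2+s\,\Xi,\qquad2\Xi=\|\dot u\|^2-(s-1)\int W\dot u^2.
\ee

Consider the set $\Omega=\{V^2<\delta W\}$. Since $V^{n-2}\le1+u^2$, \eqref{eq:groundstate} implies
\be\label{eq:badset}
\int_\Omega V^n\le\delta\int W(1+u^2)\le\delta(\|1\|^2+\|u\|^2)\le C\delta.
\ee
Outside $\Omega$ we have $(W/\delta)^{n/2}\le\delta^{-n}V^n$. The map $\phi\mapsto\dot u$ is real linear. So by \eqref{eq:CLR} there is a subspace $Z\subset X_m$, of codimension at most $C\delta^{-n}$, on which
\be\label{eq:goodset}
\int_{M\setminus\Omega}W\dot u^2\le\delta\|\dot u\|^2.
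\ee
If $n=3$, we also require $\int W\dot u^2\le\frac12\|\dot u\|^2$ on $Z$. By \eqref{eq:CLR} and Lemma \ref{lem:apriori}, this increases the codimension by at most $C\lambda^{5/2}$. If $n\ge4$, then $s<1$. In both cases \eqref{eq:secondvar} gives $\|\dot u\|^2\le4\Xi$ on $Z$.

Now $u^{s-1}|\psi|=W^{1/2}V^{1/2}$. We apply the Cauchy-Schwarz inequality, using \eqref{eq:goodset} on $M\setminus\Omega$ and \eqref{eq:groundstate} on $\Omega$. For $\phi\in Z$ we obtain
\[
\Xi^2\le2\|\dot u\|^2\int(\delta+\mathbf 1_\Omega)V|\phi|^2\le8\,\Xi\int(\delta+\mathbf 1_\Omega)V|\phi|^2.
\]
By \eqref{eq:secondvar} and \eqref{eq:badset}, the lemma holds with $V'=(1+16\delta+16\cdot\mathbf 1_\Omega)V$.
\end{proof}

\begin{proposition}\label{prop:index}
For every $\eps>0$ there is $C_\eps$, and for every $\eps$, $s$ and $\Lambda>0$ there is $m_0$, such that the following holds when $m\ge m_0$. If $0<\lambda\le\Lambda$ and $q\le0$ on a real subspace of $X_m$ of dimension $2(d_m+k)$, then
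\be\label{eq:indexbound}
k\le\kappa\lambda^n\Big(\int u^{ns}+\eps\Big)+C_\eps.
\ee
\end{proposition}

\begin{proof}
Take $Z$ and $V'$ from Lemma \ref{lem:hessian}, and let $z$ be the codimension of $Z$. We have $\|(1+\delta)V'-u^s\|_n\le C\delta^{1/n}$. We fix $\delta=\delta(\eps)$ so small that Theorem \ref{thm:weyl}, with $\eps/2$ in place of $\eps$, applies to $(1+\delta)V'$.

The Hermitian form $\int\langle D\phi,\phi\rangle-\lambda\int V'|\phi|^2$ is at most $q$ on $Z$. It is therefore non-positive on a real subspace of dimension at least $2(d_m+k)-z$. Consequently problem \eqref{eq:galerkinlinear}, with weight $V'$, has at least $k-z/2$ eigenvalues in $(0,\lambda]$. In other words, $T_{V',m}$ has at least $k-z/2$ eigenvalues in $[1/\lambda,\infty)$.

Since $V'\le33u^s$, the norm of $V'$ in $L^{n\theta/s}$ is bounded, and $n\theta/s>n$. By \eqref{eq:truncation}, $\|T_{V'}-T_{V',m}\|_{op}\le\delta/(2\Lambda)$ for $m\ge m_0(\eps,s,\Lambda)$. As $1-\delta/2\ge(1+\delta)^{-1}$, we conclude that
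\[
k-\frac z2\le N\big(\lambda(1+\delta)V'\big)\le\kappa\max\{\lambda,\lambda_0\}^n\Big(\int u^{ns}+\frac\eps2\Big).
\]
Finally, $z\le C(\delta^{-n}+\lambda^{5/2})\le\kappa\eps\lambda^n+C_\eps$, because $n>5/2$. This proves \eqref{eq:indexbound}.
\end{proof}

\section{Subcritical solutions}\label{sec:subcritical}

Fix $y_0\in\YY$ and set $\Lambda_k=\lambda_k(y_0^\theta)+1$. By Corollary \ref{cor:weyl},
\be\label{eq:Lambda}
\kappa S\Lambda_k^n=(1+o(1))k\qquad\text{as }k\to\infty.
\ee

\begin{proposition}\label{prop:subcritical}
There is a sequence $\eps_k\to0$ with the following property. For every $k\ge1$, and every $s<\theta$ close enough to $\theta$ in terms of $k$, there are $\lambda\in(0,\Lambda_k]$ and a smooth solution of
\be\label{eq:subcritical}
Lu=u^{s-1}|\psi|^2,\qquad D\psi=\lambda u^s\psi,\qquad Bu=0,\qquad\mathbb B^+\psi=0,
\ee
with $u>0$, $\|u\|=1$, $\|\psi\|_{p_*}\le C\Lambda_k$, and
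\be\label{eq:almost}
\Big(\frac\lambda{\Lambda_k}\Big)^n\int u^{ns}\ge S-\eps_k.
\ee
\end{proposition}

\begin{proof}
By \eqref{eq:truncation}, $T_{y_0^s,m}\to T_{y_0^\theta}$ in norm as $s\to\theta$ and $m\to\infty$. So, for $s$ close to $\theta$ and $m$ large, the $k$-th positive eigenvalue of \eqref{eq:galerkinlinear} with weight $y_0^s$ is smaller than $\Lambda_k$. Let $X\subset X_m$ be spanned by eigenvectors for the $d_m$ negative eigenvalues and the first $k$ positive ones. For $\phi\in X\setminus\{0\}$,
\[
\int\langle D\phi,\phi\rangle<\Lambda_k\int y_0^s|\phi|^2\le\Lambda_k\Phi(\phi).
\]
Thus $\RR<\Lambda_k$ on $\mathbb P(X)$. This projective subspace represents a non-zero homology class of $\mathbb P(X_m)$ in degree $2(d_m+k-1)$.

Let $\RR_j$ be Morse functions on $\mathbb P(X_m)$ converging to $\RR$ in $C^2$. For large $j$ there is a regular value $c_j\le\Lambda_k$ of $\RR_j$ such that $\mathbb P(X)\subset\{\RR_j\le c_j\}$. This sublevel has non-zero homology in degree $2(d_m+k-1)$. By the Morse inequalities it contains a critical point of $\RR_j$ of that index.

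Letting $j\to\infty$ along a subsequence, we obtain a critical point $[\psi_m]$ of $\RR$, with value $\mu_m\le\Lambda_k$, at which the Hessian is non-positive on a subspace of dimension $2(d_m+k-1)$. We normalize $\Phi(\psi_m)=1$ and put $u_m=u_{\psi_m}$. The preimage of that subspace in $X_m$ has real dimension $2(d_m+k)$, and $q\le0$ on it.

We have $\mu_m>0$. Otherwise \eqref{eq:hessian} and the convexity of $\Phi$ would make $q$ positive definite on the positive spectral subspace of $X_m$, whose real codimension is only $2d_m$. Hence Lemma \ref{lem:apriori} and Proposition \ref{prop:index} apply.

We now let $m\to\infty$, with $k$ and $s$ fixed. Along a subsequence $\mu_m\to\lambda\in[0,\Lambda_k]$, and $(u_m,\psi_m)\to(u,\psi)$ weakly in $H^1(M)\times\HH$ and almost everywhere, with $\|\psi\|_\HH\le C\Lambda_k$. Since $s<\theta$, the functions $u_m^s|\psi_m|^2$ and $u_m^{ns}$ are bounded in $L^r$ for some $r>1$. Therefore
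\[
\int u^s|\psi|^2=1,\qquad\int u_m^{ns}\to\int u^{ns}.
\]
In particular $u\ne0$, and by \eqref{eq:harnack} with $p=1$ the $u_m$ have a common positive lower bound. By Lemma \ref{lem:limits} we can pass to the limit in \eqref{eq:galerkin}, testing the first equation with smooth functions and the second with eigenspinors of $D$. By Proposition \ref{prop:reg}, $(u,\psi)$ is a smooth solution of \eqref{eq:subcritical}. It follows that $\|u\|^2=\int u^s|\psi|^2=1$. Also $\lambda\ne0$, since $D$ is invertible.

Inequality \eqref{eq:indexbound} passes to the limit for each $\eps>0$. Dividing it by $\kappa\Lambda_k^n$, we get \eqref{eq:almost} with
\[
\eps_k=\inf_{\eps>0}\Big(\eps+\Big|S-\frac{k-C_\eps}{\kappa\Lambda_k^n}\Big|\Big).
\]
This number does not depend on $s$, and it tends to zero by \eqref{eq:Lambda}.
\end{proof}

\section{Existence of infinitely many solutions}\label{sec:existence}

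\begin{proof}[Proof of Theorem \ref{thm:asymptotics}]
For each large $k$ let $(u_{k,s},\psi_{k,s},\lambda_{k,s})$ be given by Proposition \ref{prop:subcritical}. We first let $s\to\theta$ with $k$ fixed, passing to subsequences whenever needed.

\smallskip
\emph{Step 1: the scalar parts are almost minimizers.} We may assume $\lambda_{k,s}\to\bar\lambda_k\le\Lambda_k$. By H\"older's inequality,
\[
\int u_{k,s}^{ns}\le\Vol(M)^{1-s/\theta}\Big(\int u_{k,s}^{2^*}\Big)^{s/\theta},\qquad\text{while}\quad\int u_{k,s}^{2^*}\le S.
\]
So \eqref{eq:almost} implies
\be\label{eq:twolimits}
\lim_{k\to\infty}\frac{\bar\lambda_k}{\Lambda_k}=1,\qquad\liminf_{s\to\theta}\int u_{k,s}^{2^*}\ge S-\eps_k.
\ee
By Proposition \ref{prop:yamabe} and the compactness of $\YY_0$, there are numbers $\eta_k\to0$, functions $y_k\in\YY_0$ and admissible points $a=a_{k,s}$ such that $v_{k,s}=u_{k,s}^{(a)}$ satisfies
\be\label{eq:close}
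\|v_{k,s}-y_k\|\le\eta_k
\ee
along a sequence $s\to\theta$. Let $\varphi_{k,s}=\psi_{k,s}^{(a)}$ and $K_{k,s}=J_a^{1-s/\theta}$. By \eqref{eq:covariance}, system \eqref{eq:subcritical} becomes
\be\label{eq:moved}
Lv_{k,s}=K_{k,s}v_{k,s}^{s-1}|\varphi_{k,s}|^2,\qquad D\varphi_{k,s}=\lambda_{k,s}K_{k,s}v_{k,s}^s\varphi_{k,s},
\ee
with the same boundary conditions. A change of variables gives
\be\label{eq:samenorm}
\int K_{k,s}^nv_{k,s}^{ns}=\int u_{k,s}^{ns}.
\ee

\smallskip
\emph{Step 2: the coefficient.} We claim that, as $s\to\theta$, $K_{k,s}$ converges to a constant $K_k$ in every $L^q$, $q<\infty$, and that $K_k\to1$ as $k\to\infty$. Outside the round case $K_{k,s}=1$, and there is nothing to prove. In the round case
\[
K_{k,s}(x)=(1-|a|^2)^{1-s/\theta}\,|x-a|^{-2(1-s/\theta)}.
\]
The first factor subconverges to some $K_k\in[0,1]$. The second tends to $1$ in every $L^q$, uniformly in $a$, since $\frac12\big|x-\frac a{|a|}\big|\le|x-a|\le2$ for $a\neq0$.

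Let $U=\{v_{k,s}>2y_k\}$. On $U$ we have $v_{k,s}\le2|v_{k,s}-y_k|$. Since $\int J_a^n=\Vol(M)$, H\"older's inequality and \eqref{eq:close} give
\[
\int_UK_{k,s}^nv_{k,s}^{ns}\le\Vol(M)^{1-s/\theta}\big(C\eta_k^{2^*}\big)^{s/\theta}.
\]
Outside $U$ the functions $v_{k,s}$ are uniformly bounded, so the integral over $M\setminus U$ is at most $K_k^nS+o(1)$ as $s\to\theta$. By \eqref{eq:almost} and \eqref{eq:samenorm},
\[
S-\eps_k\le K_k^nS+C\eta_k^{2^*},
\]
which proves the claim.

\smallskip
\emph{Step 3: the weak limit.} We may assume $v_{k,s}\rightharpoonup v_k$ in $H^1(M)$. By \eqref{eq:close} and weak lower semicontinuity,
\be\label{eq:limitclose}
\|v_k-y_k\|\le\eta_k.
\ee
We take $k$ so large that $\eta_k<1$ and $\bar\lambda_kK_k>0$. Then $v_k\neq0$, and by \eqref{eq:harnack} the functions $v_{k,s}$ have a positive lower bound independent of $s$.

The spinors $\varphi_{k,s}$ are bounded in $L^{p_*}$. By \eqref{eq:moved} and \eqref{eq:samenorm}, they are also bounded in $W^{1,2n/(n+1)}$. So we may assume that they converge almost everywhere to some $\varphi_k\in L^{p_*}$. By Lemma \ref{lem:limits} and Proposition \ref{prop:reg}, the pair $(v_k,\varphi_k)$ is smooth, $v_k>0$, the boundary conditions hold, and
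\[
Lv_k=K_kv_k^{\theta-1}|\varphi_k|^2,\qquad D\varphi_k=\bar\lambda_kK_kv_k^\theta\varphi_k.
\]
The first equation shows that $\varphi_k\not\equiv0$. Therefore
\[
u_k=t_kv_k,\qquad\psi_k=\big((n-2)K_kt_k^{2-\theta}\big)^{1/2}\varphi_k,\qquad\text{where } t_k=(\bar\lambda_kK_k)^{1/\theta},
\]
is a non-trivial solution of \eqref{eq:DE}.

\smallskip
\emph{Step 4: the asymptotics.} By \eqref{eq:Lambda}, \eqref{eq:twolimits} and Step 2,
\be\label{eq:tk}
\kappa St_k^{2^*}=(1+o(1))k.
\ee
By \eqref{eq:limitclose}, the sequence $v_k$ is relatively compact in $H^1(M)$ and its limit points lie in $\YY_0$. This proves iii), and it shows that $\|v_k\|\to1$ and $\int v_k^{2^*}\to S$. The Dirac equation gives $E(u_k,\psi_k)=\frac12t_k^2\|v_k\|^2$, while $\Vol(M,g_k)=t_k^{2^*}\int v_k^{2^*}$. Hence i) follows from \eqref{eq:tk}.

It suffices to prove ii) and iv) along a subsequence for which $v_k\to y\in\YY_0$. The number of eigenvalues of $D_{g_k}$ in $(0,1]$ is $N(t_k^\theta v_k^\theta)$, and $v_k^\theta\to y^\theta$ in $L^n$. Applying \eqref{eq:perturbation} twice, we find for each $\eta\in(0,1)$
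\[
N\big((1+\eta)^{-1}t_k^\theta y^\theta\big)-o(k)\le N(t_k^\theta v_k^\theta)\le N\big((1+\eta)t_k^\theta y^\theta\big)+o(k).
\]
Corollary \ref{cor:weyl} and \eqref{eq:tk} now give ii).

Finally, by the scalar equation, the normalized measure in iv) is $\|v_k\|^{-2}v_kLv_k\,dv_g$. For $\zeta\in C^\infty(M)$,
\[
\int\zeta v_kLv_k=(v_k,\zeta v_k)\longrightarrow(y,\zeta y)=\frac1S\int\zeta y^{2^*}.
\]
Since $u_\infty=S^{-1/2^*}y$, this is iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $Y>0$, the solutions given by Theorem \ref{thm:asymptotics} have energies tending to infinity. Conversely, let $(u,\psi)$ be a non-trivial solution for an arbitrary metric $g$. Let $w>0$ be a first eigenfunction of $(L_g,B_g)$, with eigenvalue $\mu$. Then
\[
\mu\int uw=\int wL_gu=\frac1{n-2}\int w\,u^{\theta-1}|\psi|^2>0.
\]
Since $\mu$ and $Y$ have the same sign \cite{Es,LP}, we conclude that $Y>0$.
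\end{proof}

\end{document}
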